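\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Jh}{\widehat{J}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Theta equations of Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

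\begin{document}

\begin{abstract}
Let $C$ be a smooth, projective curve over $\C$ whose Brill--Noether locus $W^r_d$ has the expected dimension $\rho\ge 0$. We determine the theta functions of every order and characteristic that vanish on $W^r_d$. They are generated by the translates of Riemann's theta function indexed by a difference variety, and derivatives are needed in the coefficients only for an explicit set of characteristics. As an application, we classify the inclusions between translates of Brill--Noether loci on every Petri general curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper finds the equations of a Brill--Noether locus inside the Jacobian, in every order, and uses them to decide when one Brill--Noether locus can be translated into another.

\subsection*{Classical background}
Let $C$ be a smooth, projective, connected curve of genus $g\ge2$ over $\C$. The \textit{Brill--Noether locus} $W^r_d\subset J=\Pic^d(C)$ is the determinantal subscheme of line bundles with at least $r+1$ independent sections. Throughout the paper we set
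\[ a=r+1,\qquad b=g-d+r,\qquad \rho=g-ab, \]
and assume that $a,b\ge1$ and $\rho\ge0$. Then $W^r_d$ is nonempty, of dimension at least $\rho$, and equality holds on a general curve \cite{ACGH}. We write $W_m=W^0_m$ and use additive notation in $\Pic(C)$.

The locus $W_{g-1}$ is the theta divisor. Each $L\in\Pic(C)$ of degree $g-1-d=b-a$ gives a translate
\[ \Theta_L=\{A\in J \;|\; h^0(A+L)>0\}, \]
cut out by a section $\theta_L$ of $\Oh_J(\Theta_L)$. A line bundle with $a$ sections stays effective after $a-1$ points are removed. Therefore $\Theta_L$ contains $W^r_d$ whenever $L$ lies in the \textit{difference variety}
\[ D=W_{b-1}-W_{a-1}. \]
These equations for $W^r_d$ go back to Riemann's vanishing theorem. The problem we address is whether they account for all the others.

\subsection*{Theta functions of higher order}
The isomorphism class of the line bundle $N=\Oh_J(\Theta_{L_1}+\cdots+\Theta_{L_n})$ depends only on $n$ and on $M=L_1+\cdots+L_n$. We call $n$ the \textit{order} and $M$ the \textit{characteristic} of $N$. Every line bundle algebraically equivalent to $n$ times a theta divisor arises in this way.

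One can also differentiate theta functions with respect to the characteristic. In algebraic terms, this replaces $N$ by $N\otimes\sU$, where $\sU\supset\Oh_J$ is the union of the unipotent vector bundles attached to the infinitesimal neighborhoods of the origin in $\Pic^0(J)$. The definition is in Section \ref{section:unipotent}.

\subsection*{Statement of results}
The following statement combines Theorem \ref{equations} and Theorem \ref{inclusions}.

\begin{thm}\label{main}
Assume that $W=W^r_d$ has dimension $\rho$, and let $N$ be the line bundle of order $n\ge1$ and characteristic $M$.
\begin{enumerate}[(a)]
\item A section of $N$ vanishes on the scheme $W$ if and only if it is a finite sum
\[ \sum_i \theta_{L_i}\,s_i,\qquad L_i\in D,\quad s_i\in H^0(J,N(-\Theta_{L_i})\otimes\sU). \]
\item One can take $s_i\in H^0(J,N(-\Theta_{L_i}))$, except possibly when
\[ 2\le n\le\min(a,b)\qquad\text{and}\qquad M\in W_{n(b-n)}-W_{n(a-n)}. \]
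\item Suppose that $C$ is Petri general and $a,b\ge2$. Let $r'\ge0$ and $g-d'+r'\ge1$, and let $L\in\Pic^{d'-d}(C)$. Then
\[ L+W^r_d\subset W^{r'}_{d'} \]
if and only if $L=P-Q$ for effective divisors $P,Q$ with $\deg Q=r-r'$.
\end{enumerate}
\end{thm}

The only restriction on the genus is $\rho\ge0$, so the theorem includes the case where $W$ is finite. The exceptional characteristics in (b) have codimension at least $\rho+n^2$. Remarks \ref{genusfour} and \ref{quintic} show that derivatives are sometimes necessary, and that the hypothesis on $\dim W$ cannot be dropped.

To prove (a) and (b), we present $W$ as the degeneracy locus of a map from a Picard bundle, whose minors include the functions $\theta_L$ for a large set of $L\in D$. The ideal of $W$ has the Lascoux resolution, with terms sorted by an integer $s\ge1$. After twisting by $N$, each term is built from tensor powers of the Picard bundle and its dual, and from a line bundle of order $n-s$. We bound the cohomology of each term by passing to a product $C^m\times J$. For $s<n$ the bound comes from Serre vanishing. For $s>n$ it comes from the index theorem, and the inequality needed is exactly $ab\le g$. For $s=n$ the cohomology is zero unless $M$ is exceptional, and in that case twisting by $\sU$ removes it in the relevant degrees. Part (c) follows from the case $n=1$ and a cancellation property of difference varieties.

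\subsection*{Relation to previous work}
The earlier results that we know of concern $W_d$ and the singular locus of the theta divisor.
\begin{itemize}
\item The set of theta translates containing a given subvariety was named its \textit{theta-dual} by Pareschi and Popa \cite{PP08}. For $r=0$ it is classical that the theta-dual of $W_d$ is $W_{g-1-d}$. The regularity of the ideal of $W_d$ in higher order is studied in \cite{PP03}.
\item For $r=1$, $d=g-1$ and $g\ge5$, Welters \cite{Wel} proved that the theta-dual of $W^1_{g-1}$ is the surface $C-C$.
\item For the same locus, Pauly and Previato \cite{PaPr} treat order two and characteristic zero, building on work of Fay and Gunning. In \cite[Section 8]{PaPr} they ask for extensions to the loci $W^r_{g-1}$ and the higher difference varieties.
\item Translations preserving $W^r_d$, which is the case $(r',d')=(r,d)$ of (c), were studied by Weil for $r=0$ and by Teixidor i Bigas \cite{Tei} for higher $r$.
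\end{itemize}
Theta-duals on Prym varieties are computed in \cite{LN}.

Two ideas in our proof are borrowed. The computation of the cohomology of Picard bundles on products of $C$ and $J$ is due to Kempf \cite{Kem} and Mukai \cite{Muk}. Combining it with a determinantal resolution, and generating sections from a continuous family of twists, follows the treatment of $W_d$ in \cite{PP03}. For $W_d$ only the terms with $s=1$ occur. Our work lies in controlling the terms with $s\ge2$.

\subsection*{Open questions}
Two natural questions are not answered here.
\begin{itemize}
\item How many derivatives are needed for an exceptional characteristic? For $d=g-1$, $n=2$ and $M=0$, the direct analogue of the results of \cite{PaPr} would be that first derivatives suffice. We show that finitely many suffice, but we do not obtain this bound.
\item What are the additional equations when $W^r_d$ has excess dimension, for example on a general curve of fixed gonality?
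\end{itemize}

\section{Brill--Noether loci}
This section fixes a determinantal presentation of $W=W^r_d$ and identifies some of its minors with theta functions. Our reference for the standard facts is \cite[Chapter IV]{ACGH}.

\subsection{The determinantal presentation}
Fix $x_0\in C$, and let $\sA$ be the Poincar\'e bundle on $C\times J$ that is trivial on $\{x_0\}\times J$. For $x\in C$, the restriction $\sA_x=\sA|_{\{x\}\times J}$ lies in $\Pic^0(J)$. For a divisor $Z=\sum n_xx$ we put $\sA_Z=\bigotimes\sA_x^{n_x}$. The letter $\pi$ will denote the projection to $J$ from any product.

Let $\Gamma$ be a reduced divisor on $C$ with $d+\deg\Gamma\ge 2g+a$. Restriction to $\Gamma$ gives a map of vector bundles
\[ \varphi: E=\pi_*\sA(\Gamma)\longrightarrow F=\pi_*(\sA(\Gamma)|_{\Gamma\times J})\cong\bigoplus_{x\in\Gamma}\sA_x \]
that represents $R\pi_*\sA$. We call $E$ the \textbf{Picard bundle}. By Riemann--Roch there is an integer $k\ge0$ with
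\[ \rk E=k+a,\qquad \rk F=k+b. \]
The ideal sheaf $\sI_W$ is generated by the minors of size $k+1$ of $\varphi$, so it is the image of
\begin{equation}\label{minors}
\textstyle\bigwedge^{k+1}E\otimes\bigwedge^{k+1}F^\vee\longrightarrow\Oh_J.
\end{equation}
It is a Fitting ideal of $R^1\pi_*\sA$, and hence does not depend on $\Gamma$.

The curve $C$ is \textbf{Petri general} if the multiplication map
\[ H^0(A)\otimes H^0(K_C-A)\to H^0(K_C) \]
is injective for every line bundle $A$. By Gieseker's theorem \cite{Gie}, a general curve has this property. On a Petri general curve, a Brill--Noether locus is empty if its expected dimension is negative, and is reduced of the expected dimension otherwise.

\subsection{Determinantal line bundles}\label{section:detlb}
For a divisor $Z$ on $C$, set
\[ \lambda(Z)=(\det R\pi_*\sA(Z))^{-1},\qquad \lambda=\lambda(0)=\det F\otimes(\det E)^{-1}. \]
The sequences $0\to\sA(Z)\to\sA(Z+x)\to\sA_x\to0$ show that
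\[ \lambda(Z)\cong\lambda\otimes\sA_Z^{-1}. \]
In particular $\sA_Z$ depends only on the class of $Z$.

If $\deg L=b-a$, then $R\pi_*\sA(L)$ is represented by a map between vector bundles of equal rank. Its determinant is $\theta_L$, and $\lambda(L)\cong\Oh_J(\Theta_L)$. For $Z$ of degree $0$ we get $\sA_Z\cong\Oh_J(\Theta_L-\Theta_{L+Z})$. Since the polarization is principal, the map
\begin{equation}\label{autoduality}
\Pic^0(C)\to\Pic^0(J),\qquad Z\mapsto\sA_Z
\end{equation}
is an isomorphism.

For any integer $t$, we say that a line bundle has \textbf{order} $t$ if it is algebraically equivalent to $\lambda^t$. The line bundle of order $n\ge1$ and \textbf{characteristic} $M\in\Pic^{n(b-a)}(C)$ is
\[ N=\lambda^n\otimes\sA_M^{-1}. \]

\subsection{Theta functions as minors}
For $y\in C\setminus\Gamma$, evaluation at $y$ is a surjection $E\to\sA_y$. Denote its dual by $\iota_y:\sA_y^{-1}\to E^\vee$. The source of \eqref{minors} can be rewritten as
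\begin{equation}\label{firstterm}
\lambda^{-1}\otimes{\textstyle\bigwedge^{a-1}E^\vee\otimes\bigwedge^{b-1}F}\;\cong\;\bigoplus_{P}\lambda^{-1}\otimes\sA_P\otimes{\textstyle\bigwedge^{a-1}E^\vee},
\end{equation}
where $P$ runs over the effective divisors $P\le\Gamma$ of degree $b-1$.

\begin{lem}\label{thetaminor}
Let $P$ be as above, and let $Q=y_1+\cdots+y_{a-1}$ be a reduced divisor disjoint from $\Gamma$. Map $\lambda^{-1}\otimes\sA_{P-Q}$ to the summand of \eqref{firstterm} indexed by $P$, using $\iota_{y_1}\wedge\cdots\wedge\iota_{y_{a-1}}$. The composition with \eqref{minors} is a nonzero multiple of $\theta_{P-Q}$.
\end{lem}
\begin{proof}
Let $E'=\pi_*\sA(\Gamma-Q)$, which is the kernel of the surjection $E\to\bigoplus_i\sA_{y_i}$, and let $F'=\bigoplus_{x\in\Gamma-P}\sA_x$. Both have rank $k+1$. The image of $\lambda^{-1}\otimes\sA_{P-Q}$ in the source of \eqref{minors} is the line subbundle $\det E'\otimes(\det F')^{-1}$. So the composition is the determinant of $E'\to F'$. The exact sequence
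\[ 0\to\sA(P-Q)\to\sA(\Gamma-Q)\to\sA(\Gamma-Q)|_{(\Gamma-P)\times J}\to0 \]
shows that $E'\to F'$ represents $R\pi_*\sA(P-Q)$.
\end{proof}

\begin{lem}\label{riemann}
For every $L\in D$, the section $\theta_L$ vanishes on the scheme $W$.
\end{lem}
\begin{proof}
Let $P$ and $Q$ be reduced and disjoint, of degrees $b-1$ and $a-1$. We may choose $\Gamma$ to contain $P$ and avoid $Q$, so Lemma \ref{thetaminor} gives $\theta_{P-Q}|_W=0$. Such classes $P-Q$ are dense in $D$. The sections $\theta_L|_W$ fit together into a section of a line bundle on $W\times\Pic^{b-a}(C)$. Since $W$ is proper, the set of $L$ with $\theta_L|_W=0$ is closed.
\end{proof}

\section{Cohomology of Picard bundles}
Here we estimate the cohomology of tensor products of $E$ and $E^\vee$, and describe the sections of tensor powers of $E^\vee$. No assumption on $\dim W$ is used in this section.

We need three facts about line bundles on $J$ from \cite[Sections 8, 13 and 16]{Mum}. An ample line bundle has cohomology only in degree $0$, and its inverse only in degree $g$. A nontrivial element of $\Pic^0(J)$ has no cohomology. Finally, if $\Jh=\Pic^0(J)$ and $\sP$ is the Poincar\'e bundle on $J\times\Jh$, then
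\begin{equation}\label{mumford}
R\,\mathrm{pr}_{\Jh*}\sP\cong\C_0[-g],
\end{equation}
where $\C_0$ is the skyscraper sheaf at the origin.

\subsection{Unipotent bundles}\label{section:unipotent}
Let $\sH$ be the top local cohomology sheaf of $\Oh_{\Jh}$ at the origin. It is the injective hull of $\C_0$, and is an increasing union of subsheaves of finite length
\[ \C_0=\sH_0\subset\sH_1\subset\cdots. \]
Define
\[ \sU_j=\pi_*(\sP\otimes\mathrm{pr}_{\Jh}^*\sH_j),\qquad \sU=\bigcup_j\sU_j. \]
Then $\sU_0=\Oh_J$, and each $\sU_j$ and $\sU_j/\sU_0$ is an iterated extension of copies of $\Oh_J$. In particular $\sU$ and $\sU/\Oh_J$ are flat. Cohomology commutes with increasing unions, so for a vector bundle $\sT$ and a fixed $q$,
\begin{equation}\label{devissage}
H^q(J,\sT)=0\quad\Longrightarrow\quad H^q(J,\sT\otimes\sU)=0.
\end{equation}

\subsection{Vanishing}
\begin{prop}\label{vanishing}
Let $B$ be a line bundle of order $t$ on $J$, let $u,v\ge0$, and set
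\[ \sT=B\otimes E^{\otimes u}\otimes(E^\vee)^{\otimes v}. \]
\begin{enumerate}[(i)]
\item If $t<0$, then $H^q(J,\sT)=0$ for $q<g-v$.
\item If $t>0$, there is an integer $\gamma$, depending only on $C,d,t,u,v$, such that $H^q(J,\sT)=0$ for $q>0$ whenever $\deg\Gamma\ge\gamma$.
\item If $B=\sA_Z$ with $\deg Z=v-u$ and $-Z\notin W_u-W_v$, then $H^q(J,\sT)=0$ for all $q$.
\item If $t=0$, then $H^q(J,\sT\otimes\sU)=0$ for $q>u$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y=C^u\times C^v$, and let $p:Y\times J\to Y$ be the projection. On $Y\times J$, let $\sK$ be the tensor product of the pullbacks of $\sA(\Gamma)$ along the first $u$ factors and of $\omega_C\otimes\sA(\Gamma)^{-1}$ along the last $v$ factors. Relative duality gives $R\pi_*(\omega_C\otimes\sA(\Gamma)^{-1})\cong E^\vee[-1]$. By the K\"unneth formula,
\[ R\pi_*(\sK\otimes\pi^*B)\cong\sT[-v], \]
and therefore
\begin{equation}\label{kunneth}
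H^q(J,\sT)\cong H^{q+v}(Y\times J,\sK\otimes\pi^*B).
\end{equation}
On the fiber of $p$ over $(x_1,\dots,x_u,y_1,\dots,y_v)$, the bundle $\sK\otimes\pi^*B$ restricts to
\begin{equation}\label{fiber}
B\otimes\sA_{x_1+\cdots+x_u-y_1-\cdots-y_v},
\end{equation}
which has order $t$.

(i) The bundles \eqref{fiber} have cohomology only in degree $g$. By the Leray spectral sequence for $p$, the group \eqref{kunneth} is zero when $q+v<g$.

(ii) The bundles \eqref{fiber} are ample, so
\[ Rp_*(\sK\otimes\pi^*B)\cong\sV_B\otimes\bigl(\Oh_C(\Gamma)^{\boxtimes u}\boxtimes\omega_C(-\Gamma)^{\boxtimes v}\bigr), \]
where $\sV_B$ is a vector bundle on $Y$ that does not depend on $\Gamma$. Write $\Oh_C(\Gamma)=\eta\otimes\Oh_C(x_0)^{\deg\Gamma}$ with $\eta\in\Pic^0(C)$. The bundles
\[ \sV_B|_{C^u\times\{y\}}\otimes\eta^{\boxtimes u} \]
form a flat family on $C^u$, indexed by the projective variety of all triples $(B,y,\eta)$ with $B$ of order $t$. Apply relative Serre vanishing to this family and the ample bundle $\Oh_C(x_0)^{\boxtimes u}$. We find $\gamma$ such that, if $\deg\Gamma\ge\gamma$, then $Rp_*(\sK\otimes\pi^*B)$ has no higher cohomology on the fibers of $Y\to C^v$. The group \eqref{kunneth} is then zero when $q+v>v$.

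(iii) The bundle \eqref{fiber} is $\sA_{Z'}$, where $Z'=Z+\sum x_i-\sum y_j$ has degree $0$. By hypothesis $Z'$ is never linearly equivalent to $0$, so $\sA_{Z'}$ is nontrivial by \eqref{autoduality}. Hence $Rp_*(\sK\otimes\pi^*B)=0$.

(iv) The bundles \eqref{fiber} define a morphism $\delta:Y\to\Jh$. We first compute the Fourier--Mukai transform
\[ \Phi(\sT)=R\,\mathrm{pr}_{\Jh*}(\sP\otimes\pi^*\sT). \]
Let $\mu:Y\times\Jh\to\Jh$ be the smooth morphism $(y,\xi)\mapsto\delta(y)+\xi$. By the seesaw principle, the bundle $\sK\otimes B\otimes\sP$ on $Y\times J\times\Jh$ is the pullback of $\sP$ along $\mu$, up to a line bundle from $Y\times\Jh$. By \eqref{mumford} and flat base change, its direct image on $Y\times\Jh$ is a line bundle $\sL$ on $\mu^{-1}(0)\cong Y$, placed in degree $g$. Pushing forward to $\Jh$ gives
\[ \Phi(\sT)\cong R(-\delta)_*\sL\,[v-g]. \]
On the smooth variety $\Jh$, local cohomology at the origin is computed by derived tensor product with $\sH[-g]$. Together with the projection formula, this yields
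\begin{align*}
R\Gamma(J,\sT\otimes\sU)&\cong R\Gamma(\Jh,\Phi(\sT)\otimes^{\mathbb L}\sH)\\
&\cong R\Gamma_{\{0\}}(\Jh,\Phi(\sT))[g]\;\cong\; R\Gamma_{\delta^{-1}(0)}(Y,\sL)[v].
\end{align*}
Thus $H^q(J,\sT\otimes\sU)\cong H^{q+v}_{\delta^{-1}(0)}(Y,\sL)$. This is zero when $q+v>\dim Y=u+v$.
\end{proof}

\subsection{Producing sections}
\begin{lem}\label{generation}
Let $\sG$ be an iterated extension of ample line bundles on $J$, and let $V\subset C^v$ be a dense open set. Then $H^0(J,\sG\otimes(E^\vee)^{\otimes v})$ is spanned by the images of the maps
\[ \iota_{y_1}\otimes\cdots\otimes\iota_{y_v}:\;H^0(J,\sG\otimes\sA_{y_1+\cdots+y_v}^{-1})\to H^0(J,\sG\otimes(E^\vee)^{\otimes v}), \]
where $y=(y_1,\dots,y_v)\in V$ and no $y_i$ lies in $\Gamma$.
\end{lem}
\begin{proof}
By Serre duality, we must show that a class in $H^g(J,\sG^\vee\otimes E^{\otimes v})$ is zero if its image in $H^g(J,\sG^\vee\otimes\sA_{y_1+\cdots+y_v})$ is zero for all such $y$.

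Let $\sK$ on $C^v\times J$ be the product of the $v$ pullbacks of $\sA(\Gamma)$, and let $p$ be the projection to $C^v$. On each fiber of $p$, the bundle $\sK\otimes\pi^*\sG^\vee$ has cohomology only in degree $g$. So $\sV=R^gp_*(\sK\otimes\pi^*\sG^\vee)$ is a vector bundle whose formation commutes with base change, and
\[ H^g(J,\sG^\vee\otimes E^{\otimes v})\cong H^g(C^v\times J,\sK\otimes\pi^*\sG^\vee)\cong H^0(C^v,\sV). \]
Under this isomorphism, the map attached to $y$ is evaluation of a section of $\sV$ at $y$. A section that vanishes on a dense open set is zero.
\end{proof}

\section{The Lascoux resolution}
We now recall the resolution of a determinantal ideal and rewrite its terms in the form required by Proposition \ref{vanishing}.

For a partition $\alpha$, let $|\alpha|$ be its size, $\alpha'$ its transpose, and $S_\alpha$ the Schur functor, with $S_{(1^m)}=\bigwedge^m$. Call a triple $(s,\alpha,\beta)$ \textbf{admissible} if
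\begin{itemize}
\item $1\le s\le\min(a,b)$,
\item $\alpha$ has at most $s$ parts, each at most $b-s$, and
\item $\beta$ has at most $a-s$ parts, each at most $s$.
\end{itemize}
For an admissible triple, put $\sR_{s,\alpha,\beta}=S_\sigma E\otimes S_\tau(F^\vee)$, where
\begin{align*}
\sigma&=(s+\alpha_1,\dots,s+\alpha_s,\;s^k,\;\beta_1,\dots,\beta_{a-s}),\\
\tau&=(s+\beta'_1,\dots,s+\beta'_s,\;s^k,\;\alpha'_1,\dots,\alpha'_{b-s}).
\end{align*}
Here $s^k$ stands for $k$ parts equal to $s$.

\begin{thm}[{\cite{Las}, \cite[Proposition 6.1.3]{Wey}}]\label{lascoux}
If $W$ has codimension $ab$ in $J$, there is an exact sequence
\[ 0\to\sR_{ab}\to\cdots\to\sR_2\to\sR_1\to\sI_W\to0, \]
where $\sR_h$ is the direct sum of the $\sR_{s,\alpha,\beta}$ over admissible triples with
\[ s^2+|\alpha|+|\beta|=h, \]
and where $\sR_1\to\sI_W$ is the map \eqref{minors}.
\end{thm}

The references treat the generic matrix in characteristic zero. The resolution there is equivariant, so it defines a complex for any map of vector bundles. Generic determinantal rings are Cohen--Macaulay, so this complex stays exact on a smooth variety when the degeneracy locus has the expected codimension.

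\begin{lem}\label{terms}
Let $N$ have order $n$ and characteristic $M$, and let $(s,\alpha,\beta)$ be admissible. Set
\[ h=s^2+|\alpha|+|\beta|,\qquad u=|\alpha|,\qquad v=s(a-s)-|\beta|. \]
Then $\sR_{s,\alpha,\beta}\otimes N$ is a direct summand of a direct sum of bundles
\[ \lambda^{n-s}\otimes\sA_{\Gamma'-\Gamma''-M}\otimes E^{\otimes u}\otimes(E^\vee)^{\otimes v}, \]
where $\Gamma'$ and $\Gamma''$ are effective divisors of degrees $s(b-s)-u$ and $s(a-s)-v$. Moreover,
\begin{equation}\label{bounds}
s^2+u\le h\le ab-v.
\end{equation}
\end{lem}
\begin{proof}
Subtracting $s$ from each part of $\sigma$ gives the dominant weight
\[ (\alpha_1,\dots,\alpha_s,\;0^k,\;\beta_1-s,\dots,\beta_{a-s}-s). \]
Its positive entries add up to $u$, and its negative entries add up to $-v$. Hence $S_\sigma E$ is a direct summand of
\[ (\det E)^s\otimes E^{\otimes u}\otimes(E^\vee)^{\otimes v}. \]
In the same way, $S_\tau(F^\vee)$ is a direct summand of
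\[ (\det F)^{-s}\otimes(F^\vee)^{\otimes|\beta|}\otimes F^{\otimes(s(b-s)-|\alpha|)}. \]
The first claim follows from $F\cong\bigoplus_{x\in\Gamma}\sA_x$ and $N=\lambda^n\otimes\sA_M^{-1}$.

The left inequality in \eqref{bounds} is clear. For the right one, $|\alpha|\le s(b-s)$ gives
\[ h+v=s^2+|\alpha|+s(a-s)\le s(a+b-s)=ab-(a-s)(b-s)\le ab. \qedhere \]
\end{proof}

\section{Equations of the Brill--Noether locus}
We can now prove parts (a) and (b) of Theorem \ref{main}. Call the pair $(n,M)$ \textbf{exceptional} if $2\le n\le\min(a,b)$ and $M\in W_{n(b-n)}-W_{n(a-n)}$. This difference variety has dimension at most
\[ n(a+b-2n)=ab-n^2-(a-n)(b-n)\le g-\rho-n^2. \]

\begin{thm}\label{equations}
Assume that $\dim W=\rho$, and let $N$ have order $n\ge1$ and characteristic $M$. Then, inside $H^0(J,N\otimes\sU)$,
\begin{equation}\label{general}
H^0(J,\sI_W\otimes N)=H^0(J,N)\cap\sum_{L\in D}\theta_L\cdot H^0(J,N(-\Theta_L)\otimes\sU).
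\end{equation}
If $(n,M)$ is not exceptional, then
\begin{equation}\label{plain}
H^0(J,\sI_W\otimes N)=\sum_{L\in D}\theta_L\cdot H^0(J,N(-\Theta_L)).
\end{equation}
In particular, $\theta_L$ vanishes on the scheme $W$ if and only if $L\in D$.
\end{thm}
\begin{proof}
In both formulas the right side is contained in the left side by Lemma \ref{riemann}. For \eqref{general} we also use that $\Oh_W\to\Oh_W\otimes\sU$ is injective, which holds because $\sU/\Oh_J$ is flat. It remains to prove the opposite inclusions.

If $n=1$ and $M\in D$, then $H^0(J,N)$ is spanned by $\theta_M$ and there is nothing to prove. We exclude this case from now on. Set $\sV=\sU$ if $(n,M)$ is exceptional, and $\sV=\Oh_J$ otherwise. It is enough to show that
\begin{equation}\label{goal}
H^0(J,\sI_W\otimes N\otimes\sV)\subset\sum_{L\in D}\theta_L\cdot H^0(J,N(-\Theta_L)\otimes\sV).
\end{equation}
Choose $\Gamma$ so large that Proposition \ref{vanishing}(ii) applies for all $0<t<n$ and all $u,v\le ab$.

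We claim that
\begin{equation}\label{claim}
H^{h-1}(J,\sR_h\otimes N\otimes\sV)=0\qquad\text{for all } h\ge2.
\end{equation}
By Lemma \ref{terms}, it suffices to prove $H^{h-1}(J,\sT\otimes\sV)=0$ for each of the bundles
\[ \sT=\lambda^{n-s}\otimes\sA_Z\otimes E^{\otimes u}\otimes(E^\vee)^{\otimes v},\qquad Z=\Gamma'-\Gamma''-M \]
listed there. There are four cases.
\begin{itemize}
\item Suppose $s>n$. By \eqref{bounds} we have $h-1<ab-v\le g-v$. Apply Proposition \ref{vanishing}(i) and \eqref{devissage}.
\item Suppose $s<n$. Since $h-1>0$, Proposition \ref{vanishing}(ii) and \eqref{devissage} apply.
\item Suppose $s=n$ and $(n,M)$ is not exceptional. Then $M\notin W_{n(b-n)}-W_{n(a-n)}$. For $n=1$ this is our assumption that $M\notin D$. We have
\[ \deg Z=\bigl(n(b-n)-u\bigr)-\bigl(n(a-n)-v\bigr)-n(b-a)=v-u. \]
If $-Z$ were in $W_u-W_v$, then $M=\Gamma'-\Gamma''-Z$ would be in $W_{n(b-n)}-W_{n(a-n)}$. So Proposition \ref{vanishing}(iii) shows that $\sT$ has no cohomology at all.
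\item Suppose $s=n$ and $(n,M)$ is exceptional. Then $s\ge2$, and \eqref{bounds} gives $h-1\ge u+3$. Apply Proposition \ref{vanishing}(iv).
\end{itemize}
This proves \eqref{claim}.

The resolution of Theorem \ref{lascoux} remains exact after tensoring with the flat sheaf $N\otimes\sV$. Splitting it into short exact sequences and using \eqref{claim}, we find that
\begin{equation}\label{onto}
H^0(J,\sR_1\otimes N\otimes\sV)\to H^0(J,\sI_W\otimes N\otimes\sV)
\end{equation}
is surjective.

If $n=1$, the argument of the third case also applies to $h=1$. The source of \eqref{onto} is then zero, and \eqref{goal} holds.

Let $n\ge2$. A section of $\sR_1\otimes N\otimes\sV$ is a section of $\sR_1\otimes N\otimes\sU_j$ for some $j$, where $j=0$ if $\sV=\Oh_J$. By \eqref{firstterm},
\[ \sR_1\otimes N\otimes\sU_j\cong\bigoplus_P\sG_P\otimes{\textstyle\bigwedge^{a-1}}E^\vee,\qquad \sG_P=N\otimes\lambda^{-1}\otimes\sA_P\otimes\sU_j. \]
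Each $\sG_P$ is an iterated extension of line bundles of order $n-1>0$, and the surjection $(E^\vee)^{\otimes(a-1)}\to\bigwedge^{a-1}E^\vee$ splits. By Lemma \ref{generation}, our section is therefore a sum of images of sections of
\[ \sG_P\otimes\sA_Q^{-1}\cong N(-\Theta_{P-Q})\otimes\sU_j, \]
where $Q$ is reduced of degree $a-1$ and disjoint from $\Gamma$. By Lemma \ref{thetaminor}, the map \eqref{onto} multiplies such a section by $\theta_{P-Q}$, up to a scalar. Since $P-Q\in D$, this proves \eqref{goal}.
\end{proof}

\begin{rmk}\label{genusfour}
Formula \eqref{plain} can fail for an exceptional pair. Let $C$ be general of genus $4$, and take $r=1$, $d=3$, $n=2$ and $M=0$. Then $W$ consists of two points and $h^0(N)=16$, so the left side has dimension at least $14$. The right side is the span of the products $\theta_L\theta_{-L}$ for $L\in C-C$. By a result of Fay this span has dimension $1+g(g+1)/2=11$; see \cite{Wel} and \cite{PaPr}.
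\end{rmk}

\begin{rmk}\label{quintic}
The theorem can fail when $\dim W>\rho$. Let $C$ be a smooth plane quintic with hyperplane class $H$, so that $g=6$ and $K_C=2H$. Take $r=1$ and $d=4$, so $\rho=0$. The locus $W^1_4=\{H-x\;|\;x\in C\}$ is a curve. At $H-x$, the image of the Petri map is the $5$-dimensional space of conics through $x$, so $W^1_4$ is smooth.

For any effective divisor $Z$ of degree $4$, the class $(H-x)+(H-Z)=K_C-Z-x$ is effective by Riemann--Roch. Thus $\theta_L$ vanishes on $W^1_4$ for all $L$ in the fourfold $H-W_4$, whereas $D=W_2-W_1$ has dimension $3$.
\end{rmk}

\section{Applications}
We conclude with two consequences of Theorem \ref{equations}. Order one gives the classification of inclusions, and order two gives a dual statement about the difference variety.

\subsection{Inclusions between translates}
In this subsection $C$ is Petri general and $a,b\ge2$. The expected dimension of $W^1_{a+b-1}$ is
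\[ 2(a+b-1)-g-2=-\rho-(a-2)(b-2)\le0. \]
Hence $W^1_{a+b-1}$ is finite, and $W^1_m$ is empty for $m\le a+b-2$.

\begin{lem}\label{cancellation}
Let $0\le i\le b-1$ and $0\le j\le a-1$, and let $L\in\Pic(C)$.
\begin{enumerate}[(a)]
\item If $L+x\in W_i-W_j$ for all $x\in C$, then $i\ge1$ and $L\in W_{i-1}-W_j$.
\item If $L-x\in W_i-W_j$ for all $x\in C$, then $j\ge1$ and $L\in W_i-W_{j-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For each $x$, choose effective divisors $P_x$ and $Q_x$ of degrees $i$ and $j$ with $L\sim P_x-Q_x-x$. Fix $z\in C$. The effective divisors
\[ P_z+Q_x+x\qquad\text{and}\qquad P_x+Q_z+z \]
are linearly equivalent and have degree $i+j+1\le a+b-1$.

If they are distinct, their class lies in the finite set $W^1_{i+j+1}$. This leaves finitely many possibilities for the class of $Q_x+x$. Its degree is $j+1\le a\le a+b-2$, so each such class contains only one effective divisor. Therefore the two divisors are distinct for only finitely many $x$.

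For every other $x$ we have an equality of divisors
\[ P_x-Q_x=x+(P_z-Q_z-z). \]
Choose such an $x$ outside the support of $P_z+Q_z+z$. Then $x$ occurs in $P_x$, so $i\ge1$ and $L\sim(P_x-x)-Q_x$ lies in $W_{i-1}-W_j$.

(b) Apply the same argument to $-L$, with the roles of $(i,b)$ and $(j,a)$ exchanged.
\end{proof}

\begin{thm}\label{inclusions}
Let $C$ be Petri general, and assume $a,b\ge2$ and $\rho\ge0$. Let $r'\ge0$ and $g-d'+r'\ge1$, and let $L\in\Pic^{d'-d}(C)$. Then $L+W^r_d\subset W^{r'}_{d'}$ if and only if $L\sim P-Q$ for effective divisors $P,Q$ with $\deg Q=r-r'$.
\end{thm}
\begin{proof}
If $L\sim P-Q$ as stated and $A\in W^r_d$, then
\[ h^0(A+L)\ge h^0(A)-\deg Q\ge r'+1. \]

Conversely, assume the inclusion, and put $a'=r'+1$ and $b'=g-d'+r'$. Let $P'$ and $Q'$ be any effective divisors of degrees $b'-1$ and $a'-1$. The class $L'=L+P'-Q'$ has degree $g-1-d$, and $h^0(A+L')\ge1$ for all $A\in W^r_d$. Since $W^r_d$ is reduced, $\theta_{L'}$ vanishes on it as a scheme. By Theorem \ref{equations},
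\[ L+P'-Q'\in W_{b-1}-W_{a-1}\qquad\text{for all such } P',Q'. \]
We now remove the points of $P'$ one at a time using Lemma \ref{cancellation}(a), and then those of $Q'$ using Lemma \ref{cancellation}(b). This shows that $b'\le b$, that $a'\le a$, and that $L\in W_{b-b'}-W_{a-a'}$. Finally, $a-a'=r-r'$.
\end{proof}

The theorem computes the generic number of sections of an arbitrary twist. For $L\in\Pic(C)$, let $\nu(L)$ be the least degree of an effective divisor $Q$ such that $L+Q$ is effective.

\begin{cor}
Let $C$ be Petri general, and assume $a,b\ge2$ and $\rho\ge0$. For every $L\in\Pic(C)$,
\[ \min_{A\in W^r_d}h^0(A+L)=\max\{0,\;d+\deg L+1-g,\;r+1-\nu(L)\}. \]
\end{cor}
\begin{proof}
Each of the three numbers on the right is a lower bound. Suppose that the minimum exceeds the first two, and write it as $r'+1$. With $d'=d+\deg L$, we have $r'\ge0$ and $g-d'+r'\ge1$. Theorem \ref{inclusions} gives $\nu(L)\le r-r'$, that is, $r'+1\le r+1-\nu(L)$.
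\end{proof}

\subsection{Second order theta functions on the difference variety}
Put $J'=\Pic^{b-a}(C)$ and fix $M\in\Pic^{2(b-a)}(C)$. Let $\theta$ be an equation of $W_{g-1}$, and consider
\[ \Psi(A,L)=\theta(A+L)\,\theta(A+M-L),\qquad (A,L)\in J\times J'. \]
Choose $M_0$ with $2M_0=M$ and a theta characteristic $\kappa$. In the variables $x=A+M_0-\kappa$ and $y=L-M_0$, the section $\Psi$ becomes $\vartheta(x+y)\vartheta(x-y)$, where $\vartheta$ defines a symmetric theta divisor in $\Pic^0(C)$.

By Wirtinger duality \cite{Prym}, $\Psi$ is therefore a section of $N\boxtimes N'$, where $N$ has order $2$ and characteristic $M$ and $N'$ is a line bundle on $J'$ algebraically equivalent to twice a theta divisor. Moreover, $\Psi$ defines an isomorphism
\[ H^0(J,N)^\vee\xrightarrow{\sim}H^0(J',N'). \]

\begin{cor}
Assume that $W$ is reduced of dimension $\rho$ and that $(2,M)$ is not exceptional. Then the space of sections of $N'$ vanishing on $D$ is spanned by the sections $\Psi(A,-)$ with $A\in W$.
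\end{cor}
\begin{proof}
View $f\in H^0(J',N')$ as a linear form on $H^0(J,N)$. It vanishes at $L\in J'$ exactly when it annihilates $\Psi(-,L)=\theta_L\theta_{M-L}$. By \eqref{plain}, it vanishes on $D$ exactly when it annihilates $H^0(J,\sI_W\otimes N)$. Since $W$ is reduced, this means that $f$ is a linear combination of evaluations at points $A\in W$. Evaluation at $A$ corresponds to $\Psi(A,-)$.
\end{proof}

\end{document}
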